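\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A short proof of surjunctivity]{A short proof of surjunctivity for expansive actions of sofic groups with specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a countable group on a compact metrizable space is called surjunctive if each continuous equivariant injection of the space into itself is onto. Ceccherini-Silberstein, Coornaert, and Li proved that an expansive action of a sofic group is surjunctive as soon as it has weak specification, the strong topological Markov property, and nonnegative sofic entropy. We give a short, self-contained proof of their theorem. It uses nothing about sofic entropy beyond the definition, and it needs neither the uniform version of the Markov property nor Stirling's formula.
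\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let a countable group $G$ act by homeomorphisms on a compact metrizable space $X$. We refer to $(X,G)$ as a \emph{dynamical system}, and we call it \emph{surjunctive} if every injective continuous $G$-equivariant map $X \to X$ is onto.

Gottschalk \cite{gottschalk} asked for which groups $G$ the full shifts $A^G$, with $A$ finite, are surjunctive. Gromov \cite{gromov} and Weiss \cite{weiss} showed by a counting argument that this is the case for all \emph{sofic} groups. A counterexample over a non-sofic group was recently announced in \cite{openai}.

For systems other than full shifts, some hypothesis on the dynamics is needed, since there are non-surjunctive subshifts of finite type over $\mathbb{Z}$ \cite{weiss}. When $G$ is amenable, strong irreducibility suffices for subshifts \cite{csc} and, more generally, \emph{weak specification} suffices for expansive systems \cite{li}. To reach all sofic groups, Ceccherini-Silberstein, Coornaert, and Li brought in the \emph{strong topological Markov property} of Barbieri, Garc\'\i a-Ramos, and Li \cite{BGL} and the \emph{sofic topological entropy} $h_\Sigma$ of Kerr and Li \cite{kerr-li,kerr-li-book}. All these notions are recalled in Section~\ref{s:prelim}. Our purpose is to give a simpler proof of their result \cite[Theorem~1.1]{CCL}.

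\begin{theorem}[Ceccherini-Silberstein, Coornaert, and Li]
\label{t:main}
Suppose that a dynamical system $(X,G)$ is expansive and has both the weak specification property and the strong topological Markov property. If $G$ has a sofic approximation $\Sigma$ for which $h_\Sigma(X,G) \geq 0$, then $(X,G)$ is surjunctive.
\end{theorem}

We work with a number $\gr(X)$, the largest exponential growth rate of a separated family of asymptotically equivariant maps from $\Sigma$ to $X$ (Section~\ref{s:families}). The theorem comes from the following inequality.

\begin{proposition}
\label{p:gap}
Let $(X,G)$ be expansive, with the weak specification property and the strong topological Markov property, and fix a sofic approximation of $G$. For every closed invariant subset $Y \subsetneq X$ there is $\gamma > 0$ such that $\gr(Y) + \gamma \leq \gr(X) < +\infty$.
\end{proposition}

The Appendix, which is not used for Theorem~\ref{t:main}, checks that $\gr$ coincides with $h_\Sigma$. We therefore also recover \cite[Proposition~1.2]{CCL}.

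\begin{corollary}
\label{c:entropy}
Under the hypotheses of Theorem~\ref{t:main}, every closed invariant subset $Y \subsetneq X$ satisfies $h_\Sigma(Y,G) < h_\Sigma(X,G)$.
\end{corollary}

The strategy is that of \cite{CCL}: insert a point $x_0 \notin Y$ into a $Y$-valued map along an arbitrary subset of a sparse set, and add up the possibilities with the binomial theorem. The use of specification to make a single patch is also taken from there. The simplification comes from three changes.
\begin{enumerate}[(1)]
\item We paste in the patches crudely, even at points where the map or the sofic approximation misbehaves, and verify only that the result is locally close to true orbits. Expansivity then restores equivariance by a uniformly small correction (Lemma~\ref{l:tracing}). This replaces the case analysis in Claim~1 of \cite[Section~3]{CCL}, and it leaves no exceptional points in the final count.
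\item We use specification a second time, to put all the patches on one orbit. A single application of the Markov property then splices them in together (Lemma~\ref{l:patching}). So the \emph{uniform} strong Markov property, which \cite{CCL} imports from \cite{BGL}, is not needed.
\item The maps in a family share their exceptional sets, which have vanishing density. This removes Stirling's formula and the chain of error parameters. It also removes the appeals to \cite[Propositions~10.23 and~10.25]{kerr-li-book}: conjugacy invariance becomes immediate, and the fixed-scale entropy formula \cite[Lemma~2.13]{CCL} shrinks to Lemma~\ref{l:scale}.
\end{enumerate}
Lemma~\ref{l:tracing} adapts the classical argument by which shadowing and expansivity produce equivariant maps (see Walters \cite{walters}), and describing sofic entropy through sequences of maps is a familiar device. For other uses of Markov properties in sofic entropy theory, see \cite{BGL} and \cite{BM}. No result from the literature is used in the proofs below.

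\section{Preliminaries}
\label{s:prelim}
Throughout, $(X,G)$ is a dynamical system and $\rho$ is a compatible metric on $X$.

\subsection{General notation}
For $A \subset G$ we put $\rho_A(x,y) \coloneqq \sup_{g \in A} \rho(gx,gy)$, with $\rho_\varnothing \coloneqq 0$. We fix finite sets $\{1_G\} = K_0 \subset K_1 \subset \cdots$ whose union is $G$.

Let $[d] \coloneqq \{1,\dots,d\}$. Maps $[d] \to X$ are compared in the metric $\rho_\infty(\varphi,\psi) \coloneqq \max_v \rho(\varphi(v),\psi(v))$. A set of maps is \emph{$r$-separated} if distinct members are at distance at least $r$.

For each $r > 0$, fix a partition of $X$ into finitely many sets of diameter less than $r$, and let $m(r)$ be their number. Sorting maps by the parts in which their values lie gives the following \emph{pigeonhole principle}. If $Z \subset [d]$, then every finite set $\Phi$ of maps $[d] \to X$ has a subset $\Phi'$ such that
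\begin{equation}
\label{e:pigeon}
|\Phi'| \geq m(r)^{-|Z|}\,|\Phi| \quad \text{and} \quad \rho(\varphi(v),\varphi'(v)) < r \ \text{ for all } \varphi,\varphi' \in \Phi',\ v \in Z.
\end{equation}
Taking $Z = [d]$, we see that an $r$-separated set has at most $m(r)^d$ elements.

\subsection{Expansivity}
The system is \emph{expansive}, with \emph{expansivity constant} $c > 0$, if $\rho_G(x,y) > c$ whenever $x \neq y$. The next fact is standard.

\begin{lemma}
\label{l:exp}
If $c$ is an expansivity constant and $\delta > 0$, there is a finite set $Q \subset G$ such that $\rho_Q(x,y) \leq c$ implies $\rho(x,y) < \delta$.
\end{lemma}
\begin{proof}
The open sets $\{(x,y) : \rho(gx,gy) > c\}$, $g \in G$, cover the compact set $\{(x,y) : \rho(x,y) \geq \delta\}$. Take a finite subcover.
\end{proof}

\subsection{The strong topological Markov property}
The system has this property if each $\varepsilon > 0$ admits $\delta > 0$ and a finite set $F \ni 1_G$ such that, for all finite $A \subset G$ and all $x,y \in X$ with $\rho_{FA \setminus A}(x,y) \leq \delta$, some $z \in X$ satisfies
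\[
\rho_{FA}(z,x) \leq \varepsilon \quad \text{and} \quad \rho_{G \setminus A}(z,y) \leq \varepsilon.
\]

\subsection{The weak specification property}
The system has this property if each $\tau > 0$ admits a finite symmetric set $D \ni 1_G$ such that, for all $x_1,\dots,x_n \in X$ and all finite $A_1,\dots,A_n \subset G$ with $DA_i \cap A_k = \varnothing$ for $i \neq k$, some $x \in X$ satisfies $\rho_{A_i}(x,x_i) \leq \tau$ for every $i$. Writing $DA_i \cap DA_k = \varnothing$ instead defines the same property, as one sees by passing from $D$ to $D^2$.

\subsection{Sofic groups and sofic topological entropy}
A \emph{sofic approximation} $\Sigma$ of $G$ consists of integers $d_j \to \infty$ and maps $\sigma_j \colon G \to \Sym([d_j])$, $j \in \N$, subject to the following conditions, in which $\sigma_s$ is short for $\sigma_j(s)$. For any fixed $s,t \in G$, all but $o(d_j)$ points $v \in [d_j]$ satisfy
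\begin{equation}
\label{e:sofic}
\sigma_s \sigma_t v = \sigma_{st} v, \qquad \text{and} \qquad \sigma_s v \neq \sigma_t v \ \text{ if } s \neq t.
\end{equation}
The group is \emph{sofic} if such a $\Sigma$ exists. We fix one from now on.

For a nonempty finite set $K \subset G$ and $\delta > 0$, let $\Map(K,\delta,j)$ be the set of maps $\varphi \colon [d_j] \to X$ with
\[
\sum_{v \in [d_j]} \rho(\varphi(\sigma_s v), s\varphi(v))^2 < \delta^2 d_j \quad \text{for all } s \in K.
\]
Writing $N_r$ for the largest size of an $r$-separated subset, and $\log 0 = -\infty$, one defines
\[
h_\Sigma(X,G) \coloneqq \sup_{r > 0} \ \inf_{K,\delta} \ \limsup_{j \to \infty} \frac{1}{d_j} \log N_r(\Map(K,\delta,j)).
\]
By \eqref{e:sofic}, $\sigma_j(1_G)$ moves only $o(d_j)$ points. Replacing it by the identity preserves \eqref{e:sofic} and leaves each $\Map(K,\delta,j)$ unchanged for large $j$. So we assume that $\sigma_j(1_G)$ is the identity.

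\subsection{Equivariant families}
\label{s:families}
A \emph{family} in $X$ is a sequence $\Phi = (\Phi_j)_{j \in \N}$, where $\Phi_j$ is a finite, possibly empty, set of maps $[d_j] \to X$. A statement about $\varphi$ and $v$ holds \emph{almost everywhere} on $\Phi$ if there are sets $Z_j \subset [d_j]$ with $|Z_j| = o(d_j)$ such that it is true for all $\varphi \in \Phi_j$ and all $v \in [d_j] \setminus Z_j$. Finitely many such statements hold simultaneously almost everywhere. Since $\sigma_s$ is a permutation, we may also substitute $\sigma_s v$ for $v$ in any of them.

\begin{definition}
A family $\Phi$ is \emph{equivariant} if, for each $s \in G$ and $\delta > 0$, the inequality $\rho(\varphi(\sigma_s v), s\varphi(v)) \leq \delta$ holds almost everywhere on $\Phi$. It is \emph{$r$-separated} if every $\Phi_j$ is, and \emph{separated} if this is so for some $r > 0$. Its \emph{growth rate} is
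\[
\gr(\Phi) \coloneqq \limsup_{j \to \infty} \frac{1}{d_j} \log |\Phi_j|.
\]
We let $\gr(X)$ be the supremum of $\gr(\Phi)$ over all separated equivariant families in $X$.
\end{definition}

\begin{lemma}
\label{l:basic}
\begin{enumerate}[{\rm (i)}]
\item If $f \colon X \to Y$ is an equivariant homeomorphism, then $\gr(X) = \gr(Y)$.
\item If $h_\Sigma(X,G) \geq 0$, then $\gr(X) \geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $f$ and $f^{-1}$ are uniformly continuous, $\varphi \mapsto f \circ \varphi$ induces a bijection between the separated equivariant families in $X$ and those in $Y$. It preserves cardinalities.

(ii) For each $n \geq 1$, the set $\Map(K_n,1/n,j)$ is nonempty for infinitely many $j$. Choose $j_1 < j_2 < \cdots$ and $\varphi_n \in \Map(K_n,1/n,j_n)$. Put $\Phi_{j_n} \coloneqq \{\varphi_n\}$, and let the other $\Phi_j$ be empty. For $s \in K_n$, at most $d_{j_n}/(n\delta)^2$ points $v$ satisfy $\rho(\varphi_n(\sigma_s v), s\varphi_n(v)) > \delta$. Thus $\Phi$ is equivariant. It is separated, and $\gr(\Phi) = 0$.
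\end{proof}

\section{Proofs}
In this section $(X,G)$ has the three properties listed in Proposition~\ref{p:gap}, and $c$ is an expansivity constant. The first two lemmas use only expansivity.

\begin{lemma}[Rescaling]
\label{l:scale}
Every separated equivariant family has a $c/2$-separated subfamily with the same growth rate. In particular, $\gr(X) \leq \log m(c/2) < +\infty$.
\end{lemma}
\begin{proof}
Let $\Phi$ be equivariant and $r$-separated, and take $Q$ from Lemma~\ref{l:exp} with $\delta = r$. Outside a set $Z_j$ of size $o(d_j)$ we have $\rho(\varphi(\sigma_t v), t\varphi(v)) \leq c/4$ for all $t \in Q$ and $\varphi \in \Phi_j$. Choose $\Phi'_j \subset \Phi_j$ as in \eqref{e:pigeon} with $Z = Z_j$, so that $\gr(\Phi') = \gr(\Phi)$. Distinct $\varphi,\varphi' \in \Phi'_j$ differ by at least $r$ at some point $v$, necessarily outside $Z_j$. Then $\rho(t\varphi(v), t\varphi'(v)) > c$ for some $t \in Q$, whence $\rho(\varphi(\sigma_t v), \varphi'(\sigma_t v)) > c/2$.
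\end{proof}

Let $a > 0$ and $K \subset G$. We say that $z \in X$ \emph{$a$-traces} a map $\theta \colon [d_j] \to X$ \emph{at $v$ along $K$} if
\[
\rho(tz, \theta(\sigma_t v)) \leq a \quad \text{for all } t \in K.
\]
A family $\Theta$ is \emph{$a$-traceable} if, for each finite $K$, such a point $z$ exists almost everywhere on $\Theta$.

\begin{lemma}[Tracing]
\label{l:tracing}
Let $\Theta$ be an $a$-traceable family, where $a \leq c/2$. One can assign to each $\theta \in \Theta_j$ a map $\hat\theta$ with $\rho_\infty(\hat\theta,\theta) \leq a$ so that the maps $\hat\theta$ form an equivariant family.
\end{lemma}
\begin{proof}
Let $\hat\theta(v)$ be a point that $a$-traces $\theta$ at $v$ along $K_n$, with $n \leq j$ as large as possible. This makes sense because $\theta(v)$ does so along $K_0 = \{1_G\}$. Since $1_G \in K_n$, we have $\rho_\infty(\hat\theta,\theta) \leq a$.

Given $s \in G$ and $\delta > 0$, take $Q$ from Lemma~\ref{l:exp} and $n$ with $Q \cup Qs \subset K_n$. Almost everywhere, the points $\hat\theta(v)$ and $\hat\theta(\sigma_s v)$ both $a$-trace $\theta$ along $K_n$, at $v$ and at $\sigma_s v$ respectively, and $\sigma_t \sigma_s v = \sigma_{ts} v$ for all $t \in Q$. In that case $t\hat\theta(\sigma_s v)$ and $ts\hat\theta(v)$ lie within $a$ of the same point $\theta(\sigma_{ts} v)$, for every $t \in Q$. Hence $\rho_Q(\hat\theta(\sigma_s v), s\hat\theta(v)) \leq c$, and so $\rho(\hat\theta(\sigma_s v), s\hat\theta(v)) < \delta$.
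\end{proof}

We now describe the patches. Given $x_0 \in X$ and $\varepsilon > 0$, make the following choices.
\begin{itemize}
\item Take $0 < \tau \leq \varepsilon$ and $F$ such that the strong Markov property holds for $\varepsilon$ with $F$ and $\delta = 3\tau$.
\item Take $D$ from weak specification for $\tau$. Put $P \coloneqq FD$ and $E \coloneqq DP$, so that $1_G \in D \subset P \subset E$.
\item For each $y \in X$, apply weak specification to the sets $\{1_G\}$ and $P \setminus D$, which is allowed because $D$ is symmetric. This gives $y^* \in X$ with
\begin{equation}
\label{e:star}
\rho(y^*,x_0) \leq \tau \quad \text{and} \quad \rho_{P \setminus D}(y^*,y) \leq \tau.
\end{equation}
\end{itemize}
Call $B \subset [d_j]$ \emph{sparse} if the map $(g,b) \mapsto \sigma_g b$ is injective on $E \times B$. For a sparse set $B$ and a map $\varphi \colon [d_j] \to X$, write $\sigma(P)B \coloneqq \{\sigma_g b : g \in P,\ b \in B\}$ and define $\varphi_B \colon [d_j] \to X$ by
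\[
\varphi_B(\sigma_g b) \coloneqq g\,\varphi(b)^* \ \ (g \in P,\ b \in B), \qquad \varphi_B(v) \coloneqq \varphi(v) \ \ (v \notin \sigma(P)B).
\]

\begin{lemma}[Patching]
\label{l:patching}
If $\Phi$ is an equivariant family, then the maps $\varphi_B$, with $\varphi \in \Phi_j$ and $B \subset [d_j]$ sparse, form a $2\varepsilon$-traceable family.
\end{lemma}
\begin{proof}
Let $K \subset G$ be finite and put $T \coloneqq P^{-1}K \supset K$. By \eqref{e:sofic} and the uniform continuity of the finitely many elements of $P$, almost everywhere on $\Phi$ we have
\begin{equation}
\label{e:good}
\sigma_g \sigma_s v = \sigma_{gs} v \quad \text{and} \quad \rho_P(\varphi(\sigma_s v), s\varphi(v)) \leq \tau \qquad \text{for all } g \in E,\ s \in T.
\end{equation}
This condition does not involve $B$. So it suffices to trace $\varphi_B$ at $v$ along $K$, assuming that \eqref{e:good} holds and that $B$ is sparse. Set
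\[
y \coloneqq \varphi(v), \qquad S \coloneqq \{s \in T : \sigma_s v \in B\}, \qquad y_s \coloneqq \varphi(\sigma_s v)^* \ \ (s \in S).
\]

The sets $Es = DPs$, $s \in S$, are pairwise disjoint. Indeed, $gs = g's'$ with $g,g' \in E$ gives $\sigma_g(\sigma_s v) = \sigma_{g'}(\sigma_{s'} v)$, so $g = g'$ by sparseness, and $s = s'$. Weak specification, applied to the sets $Ps$ and the points $s^{-1}y_s$, therefore yields $x \in X$ (any point will do if $S$ is empty) with
\begin{equation}
\label{e:x}
\rho(gsx, gy_s) \leq \tau \quad \text{for all } g \in P,\ s \in S.
\end{equation}
For $g \in P \setminus D$ and $s \in S$, consecutive points in the list
\[
gsx, \quad gy_s, \quad g\varphi(\sigma_s v), \quad gsy
\]
are within $\tau$ of each other, by \eqref{e:x}, \eqref{e:star}, and \eqref{e:good}. Put $A \coloneqq DS$. Then $FA = PS$ and $FA \setminus A \subset (P \setminus D)S$, so $\rho_{FA \setminus A}(x,y) \leq 3\tau$. The strong Markov property provides $z \in X$ with
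\[
\rho_{PS}(z,x) \leq \varepsilon \quad \text{and} \quad \rho_{G \setminus DS}(z,y) \leq \varepsilon.
\]

This is the tracing point. Let $t \in K$. If $\sigma_t v = \sigma_g b$ with $g \in P$ and $b \in B$, then $s \coloneqq g^{-1}t \in T$ satisfies $\sigma_g \sigma_s v = \sigma_g b$, so $\sigma_s v = b$ and $s \in S$. Thus $\varphi_B(\sigma_t v) = gy_s$ is within $\tau$ of $tx$, which is within $\varepsilon$ of $tz$. If instead $\sigma_t v \notin \sigma(P)B$, then $t \notin DS$ by \eqref{e:good}. Thus $\varphi_B(\sigma_t v) = \varphi(\sigma_t v)$ is within $\tau$ of $ty$, which is within $\varepsilon$ of $tz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Pick $x_0 \in X \setminus Y$ and $\varepsilon > 0$ with $10\varepsilon \leq c$ and $10\varepsilon \leq \rho(x_0,y)$ for all $y \in Y$. Make the choices preceding Lemma~\ref{l:patching}, and put
\[
q \coloneqq m(\varepsilon)^{-|P|}, \qquad \gamma \coloneqq |E|^{-2} \log(1+q) > 0.
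\]
Let $\Lambda_j \subset [d_j]$ be a maximal sparse set. By \eqref{e:sofic}, all but $o(d_j)$ singletons $\{v\}$ are sparse. By maximality, each such $v$ equals $\sigma_g^{-1}\sigma_{g'} b$ for some $g,g' \in E$ and $b \in \Lambda_j$. Therefore
\begin{equation}
\label{e:lambda}
|E|^2\,|\Lambda_j| \geq d_j - o(d_j).
\end{equation}

Let $\Phi$ be a separated equivariant family in $Y$. We must show that $\gr(\Phi) + \gamma \leq \gr(X)$, and by Lemma~\ref{l:scale} we may assume that $\Phi$ is $5\varepsilon$-separated. For each $B \subset \Lambda_j$, use \eqref{e:pigeon} to choose $\Phi_{j,B} \subset \Phi_j$ of size at least $q^{|B|}|\Phi_j|$ whose members are within $\varepsilon$ of one another on $\sigma(P)B$. Put
\[
\Theta_j \coloneqq \{\varphi_B : B \subset \Lambda_j,\ \varphi \in \Phi_{j,B}\}.
\]
Distinct pairs $(B,\varphi)$ and $(B',\varphi')$ in this definition give maps at distance at least $5\varepsilon$. Indeed, if $B = B'$, then $\varphi$ and $\varphi'$ differ by at least $5\varepsilon$ at a point outside $\sigma(P)B$, where neither has been changed. If, say, $b \in B \setminus B'$, then $b \notin \sigma(P)B'$ because $\Lambda_j$ is sparse. So $\varphi'_{B'}(b) = \varphi'(b)$ lies in $Y$, while $\varphi_B(b) = \varphi(b)^*$ is within $\varepsilon$ of $x_0$.

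It follows that $\Theta$ is $5\varepsilon$-separated and that
\[
|\Theta_j| \geq |\Phi_j| \sum_{B \subset \Lambda_j} q^{|B|} = |\Phi_j|\,(1+q)^{|\Lambda_j|}.
\]
By \eqref{e:lambda}, $\gr(\Theta) \geq \gr(\Phi) + \gamma$. Lemmas~\ref{l:patching} and~\ref{l:tracing} make $\Theta$ equivariant by moving each map by at most $2\varepsilon$. The new family is $\varepsilon$-separated and has the same cardinalities, so $\gr(X) \geq \gr(\Phi) + \gamma$. Finally, $\gr(X) < +\infty$ by Lemma~\ref{l:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f \colon X \to X$ be injective, continuous, and equivariant. Then $Y \coloneqq f(X)$ is closed and invariant, and $f \colon X \to Y$ is a homeomorphism. By Lemma~\ref{l:basic}, $\gr(Y) = \gr(X) \geq 0$. If $Y \neq X$, Proposition~\ref{p:gap} gives $\gr(X) + \gamma \leq \gr(X) < +\infty$ with $\gamma > 0$, which is absurd.
\end{proof}

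\begin{proof}[Proof of Corollary~\ref{c:entropy}]
By Lemma~\ref{l:basic} and Proposition~\ref{p:gap}, $\gr(X)$ is a real number and $\gr(Y) < \gr(X)$. Apply Lemma~\ref{l:compare} below to $X$ and to $Y$.
\end{proof}

\appendix
\section{Growth rate and sofic entropy}
The following comparison is needed only for Corollary~\ref{c:entropy}.

\begin{lemma}
\label{l:compare}
Every dynamical system $(X,G)$ satisfies $\gr(X) = h_\Sigma(X,G)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a separated equivariant family, and fix $K$ and $\delta$. For $\varphi \in \Phi_j$, the sums defining $\Map(K,\delta,j)$ are at most $(\delta/2)^2 d_j + o(d_j)\diam(X)^2$, uniformly in $\varphi$. So $\Phi_j \subset \Map(K,\delta,j)$ for large $j$, and $\gr(\Phi) \leq h_\Sigma(X,G)$.

Conversely, let $\alpha < h_\Sigma(X,G)$ be real and put $\delta_n \coloneqq 1/(n^2|K_n|)$. There are $r > 0$, indices $j_1 < j_2 < \cdots$, and $r$-separated sets $\Psi_n \subset \Map(K_n,\delta_n,j_n)$ with $|\Psi_n| \geq e^{\alpha d}$, where we write $d = d_{j_n}$. For $\varphi \in \Psi_n$, the set
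\[
Z_\varphi \coloneqq \{v \in [d] : \rho(\varphi(\sigma_s v), s\varphi(v)) > 1/n \text{ for some } s \in K_n\}
\]
has at most $|K_n|\,n^2\delta_n^2\,d \leq d/n$ elements. The number of subsets of $[d]$ with at most $d/n$ elements is
\[
\sum_{k \leq d/n} \binom{d}{k} \leq n^{d/n} \sum_{k=0}^{d} \binom{d}{k} n^{-k} = n^{d/n}(1+1/n)^d = e^{o(d)} \qquad (n \to \infty).
\]
Hence $Z_\varphi$ is constant on a subset $\Phi_{j_n} \subset \Psi_n$ of size at least $e^{\alpha d - o(d)}$. Letting the other $\Phi_j$ be empty, we obtain an $r$-separated equivariant family with $\gr(\Phi) \geq \alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL}
S.~Barbieri, F.~Garc\'\i a-Ramos, and H.~Li, \emph{Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group}, Adv. Math. \textbf{397} (2022), 108196.

\bibitem{BM}
S.~Barbieri and T.~Meyerovitch, \emph{The Lanford--Ruelle theorem for actions of sofic groups}, arXiv:2112.02334.

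\bibitem{csc}
T.~Ceccherini-Silberstein and M.~Coornaert, \emph{The Myhill property for strongly irreducible subshifts over amenable groups}, Monatsh. Math. \textbf{165} (2012), 155--172.

\bibitem{CCL}
T.~Ceccherini-Silberstein, M.~Coornaert, and H.~Li, \emph{Expansive actions with specification of sofic groups, strong topological Markov property, and surjunctivity}, J. Funct. Anal. \textbf{286} (2024), 110376. Numbering as in arXiv:2107.12047.

\bibitem{gottschalk}
W.~Gottschalk, \emph{Some general dynamical notions}, in: Recent Advances in Topological Dynamics, Lecture Notes in Math. 318, Springer, 1973, 120--125.

\bibitem{gromov}
M.~Gromov, \emph{Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc. \textbf{1} (1999), 109--197.

\bibitem{kerr-li}
D.~Kerr and H.~Li, \emph{Entropy and the variational principle for actions of sofic groups}, Invent. Math. \textbf{186} (2011), 501--558.

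\bibitem{kerr-li-book}
D.~Kerr and H.~Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer Monographs in Mathematics, Springer, 2016.

\bibitem{li}
H.~Li, \emph{Garden of Eden and specification}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 3075--3088.

\bibitem{openai}
OpenAI, \emph{A counterexample to Kaplansky's direct-finiteness conjecture in characteristic two}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{walters}
P.~Walters, \emph{On the pseudo orbit tracing property and its relationship to stability}, in: The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. 668, Springer, 1978, 231--244.

\bibitem{weiss}
B.~Weiss, \emph{Sofic groups and dynamical systems}, Sankhy\=a Ser. A \textbf{62} (2000), 350--359.

\end{thebibliography}
\end{document}
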